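\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}

\title[Endomorphism algebras of tensor superspaces]{Endomorphism algebras of tensor superspaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the first fundamental theorem of invariant theory for $GL(m|n)$ in every characteristic $p>m+n$ when $\min(m,n)=1$ or $m=n=2$. The bound on $p$ is sharp. This answers a question of Coulembier, Etingof, Kleshchev and Ostrik for these supergroups, and for all $GL(m|n)$ when $p=5$. For arbitrary $m$ and $n$, we prove the theorem modulo the Jacobson radical.
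\end{abstract}
\maketitle

\section{Introduction}

A basic question about a tensor power of a natural representation is whether an evident algebra of diagrams accounts for all of its endomorphisms. The answer governs the way in which the tensor power decomposes. We study this question for general linear supergroups in odd characteristic.

Let $V$ be the natural representation of $G=GL(m|n)$ over a field $\Bbbk$ of characteristic $p\neq 2$. The symmetric group $\Sy_r$ acts on $V^{\otimes r}$ by signed permutations, which gives a homomorphism
\[
\varphi_r:\Bbbk\Sy_r\longrightarrow \End_G(V^{\otimes r}).
\]
The first fundamental theorem of invariant theory is the assertion that every $\varphi_r$ is surjective. De Concini and Procesi \cite{DP} proved it for $n=0$, and Sergeev \cite{Se} and Berele and Regev \cite{BR} proved it for $p=0$. Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} discovered that it can fail when $mn\ne0$ and $p>2$. They showed that it forces $p>m+n$, and asked whether this condition is also sufficient. They confirmed this for $m=n=1$, which settles the case $p=3$. As far as we know, sufficiency has not been established for any other pair. To deal with small primes, they proposed to show that $\dim\End_G(V^{\otimes r})$ is independent of $p$ and to find the missing generators. They carried this out for $GL(2|1)$ with $p=3$ and $r=5$.

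Our aim is to answer their question affirmatively for all $GL(m|1)$ and $GL(1|n)$, and for $GL(2|2)$. In particular, we settle the case $p=5$. For $GL(m|1)$, we also carry out their proposal for every odd $p$ and every $r$: the dimension is the one in characteristic zero, and the endomorphism algebra is generated by $\Sy_r$ and explicit operators $z_1,\dots,z_r$. For the remaining pairs $(m,n)$, we do not obtain a complete answer. What we prove in general is that, if $p>m+n$, then $\varphi_r$ is surjective modulo the Jacobson radical. This is enough to classify the indecomposable summands of $V^{\otimes r}$ and to express their characters through decomposition numbers of $\Sy_r$.

Our method is suggested by the work of Rui and Song \cite{RS} on Birman-Murakami-Wenzl algebras. They describe all highest weight vectors of a tensor space by formulae which do not depend on the field, and combine this description with tilting theory. Here $V^{\otimes r}$ is a tilting module for the even subgroup $G_0$, but usually not for $G$. We therefore express highest weight vectors for $G$ through those for $G_0$, construct endomorphisms over $G_0$, and carry them to $G$ by a transfer map. The condition $p>m+n$ is what puts all transfers into the image of $\varphi_r$.

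The paper is arranged as follows. Section~2 collects the known results which we need. In section~3, we introduce the transfer and prove that it takes values in the image of $\varphi_r$ if $p>m+n$. In section~4, we determine the highest weight vectors of $V^{\otimes r}$ for $GL(m|1)$ and deduce the main results, Theorems~\ref{m1} and \ref{main}.

\section{Schur-Weyl duality in type $A$}

Throughout, $\Bbbk$ is a field of characteristic $p>2$. Since surjectivity of $\varphi_r$ is unaffected by field extensions, we take $\Bbbk$ algebraically closed. All modules are finite dimensional, and $m,n\ge1$ unless we say otherwise.

Let $V=V_0\oplus V_1$, where the even part $V_0$ has basis $v_1,\dots,v_m$ and the odd part $V_1$ has basis $v_{m+1},\dots,v_{m+n}$. Let $\pi_0,\pi_1$ be the projections onto $V_0,V_1$. The even subgroup of $G=GL(m|n)$ is $G_0=GL(V_0)\times GL(V_1)$, and its Lie superalgebra is
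\[
\g=\g_{-1}\oplus\g_0\oplus\g_1,\qquad \g_1=\Hom(V_1,V_0),\quad \g_{-1}=\Hom(V_0,V_1).
\]
We write $e_{ij}$ for the matrix units. By \cite[Corollary~3.5]{BK}, a $G$-module is the same as a rational $G_0$-supermodule with a compatible action of $\g$.

Weights are written as $\lambda=(\alpha|\beta)\in\mathbb Z^m\times\mathbb Z^n$. The \emph{degree} of $\lambda$ is the coordinate sum $|\alpha|$, so that $\g_{\pm1}$ has degree $\pm1$. We give a vector of weight $\lambda$ the parity of $|\beta|$, so that all $G_0$-homomorphisms are even. Let $\le$ be the usual dominance order on $\mathbb Z^{m+n}$. Let $U^+$ (resp., $U^-$) be the upper (resp., lower) unitriangular subgroup of $G_0$. A weight vector is a \emph{highest} (resp., \emph{lowest}) \emph{weight vector} if it is fixed by $U^+$ and killed by $\g_1$ (resp., fixed by $U^-$ and killed by $\g_{-1}$). We set
\[
\cE_r=\End_G(V^{\otimes r}),\qquad \cA_r=\varphi_r(\Bbbk\Sy_r).
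\]

For a partition $\nu$ of $r$, let $\nu'$ be its conjugate, $S^\nu$ the Specht module and $f^\nu=\dim S^\nu$. We call $\nu$ an $(m|n)$-\emph{hook} if $\nu_{m+1}\le n$.

\begin{theorem}\label{classical}
Let $L$ be a purely even space with basis $l_1,\dots,l_N$, and put $\wedge_k=\sum_{\sigma\in\Sy_k}\operatorname{sgn}(\sigma)\,l_{\sigma1}\otimes\cdots\otimes l_{\sigma k}$.
\begin{enumerate}
\item \cite{DP} The map $\Bbbk\Sy_r\to\End_{GL(L)}(L^{\otimes r})$ is surjective.
\item \cite[Corollary~17.18]{Jam} The space of highest weight vectors of weight $\nu$ in $L^{\otimes r}$ is zero unless $\nu$ is a partition of $r$. In that case, it is the module $S^\nu$, generated by $\wedge_{\nu'_1}\otimes\wedge_{\nu'_2}\otimes\cdots$.
\end{enumerate}
\end{theorem}

\begin{theorem}\cite{BR,Se}\label{zero}
Over $\mathbb Q$, we have $V^{\otimes r}\cong\bigoplus_\nu L_\nu\otimes S^\nu$, where $\nu$ runs over the $(m|n)$-hooks of size $r$. The $L_\nu$ are absolutely simple and pairwise non-isomorphic, and the character of $L_\nu$ is the hook Schur function $hs_\nu$.
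\end{theorem}

It is convenient to shift residues by $m$. So, the \emph{residue} of a node $(i,j)$ is $j-i+m\in\mathbb Z/p$, and the residue sequence of a standard tableau lists the residues of the nodes containing $1,2,\dots,r$.

\begin{lemma}\cite{Mu}\label{murphy}
For $\mathbf i\in(\mathbb Z/p)^r$, there is an idempotent $e(\mathbf i)\in\mathbb Z_{(p)}\Sy_r$ whose rank on $S^\nu$ is the number of standard $\nu$-tableaux with residue sequence $\mathbf i$.
\end{lemma}

We use the following facts on $G_0$-modules from \cite[II.4, II.E]{Jan}. Modules with a good filtration are closed under tensor products, extensions and direct summands. If $M$ and its submodule $M'$ have good filtrations, then so does $M/M'$, and every $U^+$-fixed weight vector of $M/M'$ lifts to one of $M$. The modules $V^{\otimes r}\otimes (V^*)^{\otimes s}$ are tilting over $G_0$. The next lemma is the construction which underlies the cellular bases in \cite{AST}.

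\begin{lemma}\label{tilt}
Let $X$ be a tilting $G_0$-module. Suppose that $u\in X_\mu$ is fixed by $U^+$ and that $\eta\in(X^*)_{-\mu}$ is fixed by $U^-$. Then there is a $\psi\in\End_{G_0}(X)$ such that all weights of $\psi(X)$ are $\le\mu$, and $\psi(x)=\eta(x)u$ for $x\in X_\mu$.
\end{lemma}

\begin{proof}
The vectors $u$ and $\eta$ define maps $\Delta(\mu)\to X$ and $X\to\nabla(\mu)$ from a Weyl module and to a co-Weyl module. The first extends to the indecomposable tilting module $T(\mu)$, and the second lifts to $T(\mu)$. A suitable multiple of the composite $X\to T(\mu)\to X$ has the required properties.
\end{proof}

Two operations on tensor superspace will be needed. First, let $(\ ,\ )$ be the bilinear form on $V^{\otimes r}$ for which the monomials in the $v_i$ are orthonormal. The transpose of $\sigma\in\Sy_r$ is $\sigma^{-1}$, that of $g\in G_0$ is the transposed matrix, and that of $e_{ij}$ is $e_{ji}$. Hence $\cE_r$ is stable under transposition.

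Second, taking the supertrace over one tensor factor gives a \emph{contraction} $\End_\Bbbk(V^{\otimes r})\to\End_\Bbbk(V^{\otimes r-1})$. It is a $G$-homomorphism, and it sends a permutation to a permutation multiplied by $1$ or $m-n$. So, it maps $\cA_r$ into $\cA_{r-1}$.

\section{A transfer map for $V^{\otimes r}$}

In this section, we construct an ideal of $\cE_r$ and show that it lies in $\cA_r$ when $p>m+n$. Fix an order on the pairs $(i,j)$ with $i\le m<j$, and put
\[
E=\prod_{i\le m<j}e_{ij},\qquad F=\prod_{i\le m<j}e_{ji}.
\]
These elements span the top components of the exterior algebras $U(\g_{\pm1})=\Lambda(\g_{\pm1})$. The group $G_0$ acts on them by the characters $\pm\omega$, where $\omega=(n,\dots,n|-m,\dots,-m)$. The following lemma is well known in characteristic zero (cf.~\cite{Go}).

\begin{lemma}\label{inv}
If $Y$ is a $G$-module and $y\in Y^{G_0}$, then $EFy\in Y^G$.
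\end{lemma}

\begin{proof}
The vector $EFy$ is fixed by $G_0$ and killed by $\g_1$. It remains to show that $fEF=0$ in $I=U(\g)/U(\g)\g_0\cong\Lambda(\g_1)\otimes\Lambda(\g_{-1})$ for $f\in\g_{-1}$. Since $\g_0$ commutes with $EF$, it kills $EF$ in $I$. So, $efEF=[e,f]EF-feEF=0$ for $e\in\g_1$. Therefore, $fEF$ lies in $I^{\g_1}=E\otimes\Lambda(\g_{-1})$. This space is concentrated in non-negative degrees, whereas $fEF$ has degree $-1$.
\end{proof}

\begin{definition}\label{transfer}
The \emph{transfer} $\Tr:Y^{G_0}\to Y^G$ is given by $\Tr(y)=EFy$. Taking $Y=\End_\Bbbk(V^{\otimes r})$, on which $\g$ acts by supercommutators, we set
\[
\cT_r=\Tr\big(\End_{G_0}(V^{\otimes r})\big),\qquad z_r=\Tr(\pi_0^{\otimes r})\in\cE_r .
\]
\end{definition}

The operator $z_r$ is defined over $\mathbb Z$. The transfer commutes with all $G$-homomorphisms, and in particular with contractions. For the same reason,
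\begin{equation}\label{nat}
\Tr(g\psi h)=g\Tr(\psi)h,\qquad \Tr(\psi\otimes1)=\Tr(\psi)\otimes1,\qquad \Tr(\psi y)=\Tr(\psi)y,
\end{equation}
whenever $\psi$ is a $G_0$-endomorphism, $g,h$ are $G$-homomorphisms and $y$ is a $G$-invariant vector.

\begin{lemma}\label{span}
The space $\cT_r$ is an ideal of $\cE_r$. It is spanned by the elements $\sigma(z_a\otimes1^{\otimes r-a})\tau$ with $0\le a\le r$ and $\sigma,\tau\in\Sy_r$.
\end{lemma}

\begin{proof}
By Theorem~\ref{classical}(1) for $V_0$ and $V_1$, the elements $\sigma(\pi_0^{\otimes a}\otimes\pi_1^{\otimes r-a})\tau$ span $\End_{G_0}(V^{\otimes r})$. Substitute $\pi_1=1-\pi_0$ and use \eqref{nat}.
\end{proof}

The next lemma isolates arbitrarily long rectangles among the hooks.

\begin{lemma}\label{rect}
Suppose $p>m+n$, and let $K=n+kp$ with $k\ge0$. There is a sequence $\mathbf i\in(\mathbb Z/p)^{mK}$ such that $(K^m)$ is the unique $(m|n)$-hook which has a standard tableau with residue sequence $\mathbf i$.
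\end{lemma}

\begin{proof}
Let $\mathbf j$ be the concatenation of the three sequences
\[
(n+m,\,n+m+1,\dots,p-1),\quad (n+m-1,\,n+m-2,\dots,n+1),\quad (0,1,\dots,n).
\]
The first one is non-empty since $p>m+n$, and the second one is empty if $m=1$. Let $\mathbf i$ consist of the residue sequence of a standard $(n^m)$-tableau, followed by $km$ copies of $\mathbf j$. We build a tableau of hook shape with residue sequence $\mathbf i$, one node at a time.

All hook lengths of $(n^m)$ are less than $p$, so $(n^m)$ is a $p$-core. The multiset of residues of a partition determines its $p$-core. Hence the first $mn$ nodes form $(n^m)$.

For a partition $\nu$, put $a_i=\nu_i+m-i$ for $1\le i\le m$. The next node in row $i\le m$ has residue $a_i+1$, and it can be added unless $a_{i-1}=a_i+1$. The node $(m+1,j)$ has residue $j-1$, and $(m+2,1)$ has residue $p-1$. Assume that the current shape has at most $m$ rows and that the $a_i$ are congruent to $n,\dots,n+m-1$ in some order. This holds for $(n^m)$. Call the row with $a_i\equiv n+m-1$ active. We follow one copy of $\mathbf j$.

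The first two parts of $\mathbf j$ do not contain $0$, so they cannot start row $m+1$. At each of their steps, exactly one of the first $m$ rows offers the required residue. No $a_i$ is congruent to that residue, so the node can be added. The first part lengthens the active row until its $a_i$ is congruent to $p-1$. The second part adds one node to every other row. After this, the next nodes in the other rows have residues $n+2,\dots,n+m$.

The node of residue $0$ is now either $(m+1,1)$ or the next node in the active row. In the former case, neither the first $m$ rows nor row $m+2$ can receive a node of residue $1,\dots,n$. All these nodes then go into row $m+1$, which reaches length $n+1$. This is impossible in a hook. So, the node goes into the active row. The nodes of residues $1,\dots,n$ can only go into the same row, and they can be added.

Thus $\mathbf j$ can be followed in exactly one way. It adds $p-m+1$ nodes to the active row and one node to each other row, and the assumption on the $a_i$ is restored. During $m$ copies of $\mathbf j$, each row is active once and gains $p$ nodes. The final shape is $(K^m)$.
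\end{proof}

\begin{theorem}\label{TinA}
If $p>m+n$, then $\cT_r\subseteq\cA_r$ for all $r$.
\end{theorem}

\begin{proof}
By Lemma~\ref{span}, it suffices to show $z_a\in\cA_a$ for every $a$. Choose $K=n+kp\ge a$, and put $R=mK$ and $\pi=\pi_0^{\otimes R}$. Let $e=e(\mathbf i)$, where $\mathbf i$ is given by Lemma~\ref{rect}.

By Theorem~\ref{zero} and Lemma~\ref{murphy}, the image of $e$ on $V^{\otimes R}$ over $\mathbb Q$ is non-zero and lies in the component of type $(K^m)$. The operator $z_R$ commutes with $G$ and, by \eqref{nat}, with $\Sy_R$. So, it acts on this component as a scalar $c$. Since $z_R$ is defined over $\mathbb Z$, $c$ is an integer. Reducing modulo $p$, we obtain
\begin{equation}\label{ze}
z_Re=ce\in\cA_R .
\end{equation}

The only weight of $eV_0^{\otimes R}$ is $(K^m)$. So, as a $GL(V_0)$-module, it is a non-zero direct sum of copies of $\det^K$. Let $y=\frac1{m!}\sum_{\sigma\in\Sy_m}\operatorname{sgn}(\sigma)\sigma$. The idempotent $y^{\otimes K}$ projects $V_0^{\otimes R}$ onto a copy of $\det^K$, so this projection factors through $eV_0^{\otimes R}$. By Theorem~\ref{classical}(1), there are $g,h\in\Bbbk\Sy_R$ with $y^{\otimes K}\pi=g\pi eh$. By \eqref{nat} and \eqref{ze},
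\begin{equation}\label{big}
\Tr\big((y\pi_0^{\otimes m})^{\otimes K}\big)=gz_Reh\in\cA_R .
\end{equation}

Contracting all $m$ factors of $y\pi_0^{\otimes m}$ gives $1$. Contracting $m-1$ of them gives a multiple of $\pi_0$ with trace $1$, namely $m^{-1}\pi_0$. Apply the second operation to $a$ of the $K$ blocks in \eqref{big}, and the first one to the others. This gives $m^{-a}z_a\in\cA_a$.
\end{proof}

\section{Endomorphisms of tensor superspaces}

In this section, we use highest weight vectors to decide when an endomorphism is a transfer. The \emph{leading weight} of a non-zero $G$-homomorphism is the lexicographically largest weight of its image. The lexicographic order refines $\le$.

\begin{definition}\label{liftable}
Let $X$ be a $G$-module. A weight $\lambda$ is \emph{liftable} for $X$ if the following conditions hold.
\begin{enumerate}
\item Each highest weight vector in $X_\lambda$ is $Eu$ for some $U^+$-fixed $u\in X_{\lambda-\omega}$.
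\item Each lowest weight vector in $(X^*)_{-\lambda}$ is $\eta\circ F$ for some $U^-$-fixed $\eta\in(X^*)_{\omega-\lambda}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lead}
Let $X$ be a $G$-module which is tilting over $G_0$, and let $\phi\in\End_G(X)$ have leading weight $\lambda$.
\begin{enumerate}
\item On $X_\lambda$, we have $\phi(x)=\sum_i\xi_i(x)w_i$ for some highest weight vectors $w_i\in X_\lambda$ and lowest weight vectors $\xi_i\in(X^*)_{-\lambda}$.
\item If $\lambda$ is liftable, then there is a $\psi\in\End_{G_0}(X)$ such that $\Tr(\psi)$ agrees with $\phi$ on $X_\lambda$, and all weights of its image are $\le\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=\phi(X)$. Since $\lambda$ is a maximal weight of $I$, the space $I_\lambda$ consists of highest weight vectors and $(I^*)_{-\lambda}$ consists of lowest weight vectors. Choosing dual bases of these spaces gives (1).

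Write $w_i=Eu_i$ and $\xi_i=\eta_i\circ F$ as in Definition~\ref{liftable}, and put $\mu=\lambda-\omega$. By Lemma~\ref{tilt}, there is a $\psi$ whose image has weights $\le\mu$, with $\psi(x)=\sum_i\eta_i(x)u_i$ on $X_\mu$. Expanding the supercommutators, we have
\[
\Tr(\psi)=\sum\pm E'F'\psi F''E'',
\]
where $E',E''$ (resp., $F',F''$) run over complementary subproducts of $E$ (resp., $F$). The image of each term has weights $\le\omega+\mu=\lambda$. The weight $\lambda$ can occur only if $E'=E$ and $F'=1$. So, $\Tr(\psi)=\pm E\psi F=\pm\phi$ on $X_\lambda$. Changing the sign of $\psi$ if necessary, we obtain (2).
\end{proof}

Let $W_\lambda$ be the space of highest weight vectors of weight $\lambda$ in $V^{\otimes r}$.

\begin{proposition}\label{hw}
Suppose $n=1$. Let $\lambda=(\alpha|b)$ be a weight of $V^{\otimes r}$ with $b\ge1$, and put $\nu=(\alpha_1,\dots,\alpha_m,1^b)$.
\begin{enumerate}
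\item If $\nu$ is a partition, then $W_\lambda\cong S^\nu$ as $\Bbbk\Sy_r$-modules. Otherwise, $W_\lambda=0$.
\item The weight $\lambda$ is liftable for $V^{\otimes r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\theta=v_{m+1}$, and let $L$ be as in Theorem~\ref{classical} with $N=m+b$. Define $\iota:(V^{\otimes r})_\lambda\to(L^{\otimes r})_\nu$ on a monomial as follows. Replace $v_i$ by $l_i$ for $i\le m$. Replace the $b$ factors $\theta$, from left to right, by $l_{m+\sigma1},\dots,l_{m+\sigma b}$, and sum over $\sigma\in\Sy_b$ with coefficient $\operatorname{sgn}(\sigma)$. The map $\iota$ is injective, and a check on adjacent transpositions shows that it commutes with $\Sy_r$.

Suppose $w\in W_\lambda$. The vector $\iota(w)$ is fixed by the upper unitriangular subgroup of $GL_m$, because $w$ is. It is fixed by the group $SL_b$ acting on $l_{m+1},\dots,l_{m+b}$, by construction. The odd operator $e_{m,m+1}$ replaces the $j$th factor $\theta$ by $v_m$ with sign $(-1)^{j-1}$. The same sign appears when the alternating sum is expanded according to the position of $l_{m+1}$. Hence
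\[
e_{m,m+1}\,\iota(w)=\iota'(e_{m,m+1}w)=0,
\]
where $\iota'$ is defined like $\iota$, using $l_{m+2},\dots,l_{m+b}$. The higher divided powers of $e_{m,m+1}$ kill $\iota(w)$, since $\nu_{m+1}=1$. So, $\iota(w)$ is a highest weight vector for $GL(L)$. By Theorem~\ref{classical}(2), $W_\lambda=0$ unless $\nu$ is a partition, and in that case $\iota(W_\lambda)\subseteq S^\nu$.

Let $\nu$ be a partition. Then $\nu'_1=m+b$ and $\nu'_j\le m$ for $j\ge2$. Put
\[
u=\theta^{\otimes m+b}\otimes\wedge_{\nu'_2}\otimes\wedge_{\nu'_3}\otimes\cdots\in V^{\otimes r},
\]
where the $\wedge$'s are formed from $v_1,\dots,v_m$. This vector is fixed by $U^+$ and has weight $\lambda-\omega$, so $Eu\in W_\lambda$. Since $\g_1$ kills $V_0$, the operator $E$ acts only on $\theta^{\otimes m+b}$. The group $\Sy_{m+b}$ acts on $E\theta^{\otimes m+b}$ by the sign character, and $v_1\otimes\cdots\otimes v_m\otimes\theta^{\otimes b}$ occurs in it with coefficient $\pm1$. Hence $\iota(Eu)=\pm\wedge_{\nu'_1}\otimes\wedge_{\nu'_2}\otimes\cdots$, which generates $S^\nu$. This proves (1), and shows that $W_\lambda=E(\Bbbk\Sy_ru)$.

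So, Definition~\ref{liftable}(1) holds. The lowest weight vectors of weight $-\lambda$ in the dual module are the functionals $(w,-)$ with $w\in W_\lambda$. Since $(Eu',x)=\pm(u',Fx)$ for all $u'$ and $x$, Definition~\ref{liftable}(2) holds as well.
\end{proof}

\begin{theorem}\label{m1}
Suppose $n=1$, and let $p$ be any odd prime.
\begin{enumerate}
\item We have $\cE_r=\cA_r+\cT_r$. In particular, $\cE_r$ is generated by $\Sy_r$ and the operators $z_a\otimes1^{\otimes r-a}$, $1\le a\le r$.
\item We have $\dim\cE_r=\sum_\nu(f^\nu)^2$, where $\nu$ runs over the $(m|1)$-hooks of size $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi\in\cE_r$. By Theorem~\ref{classical}(1), we can subtract an element of $\cA_r$ so that $\phi$ kills $V_0^{\otimes r}$. If $\phi\ne0$, its leading weight $\lambda$ has degree less than $r$, and is liftable by Proposition~\ref{hw}. Subtract the transfer given by Lemma~\ref{lead}(2). The result still kills $V_0^{\otimes r}$, since weights $\le\lambda$ have degree less than $r$. It is either zero or has a smaller leading weight. Induction gives $\cE_r=\cA_r+\cT_r$, and Lemma~\ref{span} completes the proof of (1).

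Filter $\cE_r$ by leading weights. By Lemma~\ref{lead}(1), the section at $\lambda$ has dimension at most $(\dim W_\lambda)^2$. By Proposition~\ref{hw}(1) for $b\geq1$ and Theorem~\ref{classical}(2) for $b=0$, we get $\dim\cE_r\le\sum_\nu(f^\nu)^2$. On the other hand, $\cE_r$ is the solution space of a linear system defined over $\mathbb Z$, which expresses commutation with the Kostant form of $U(\g)$. So, its dimension is at least that over $\mathbb Q$, and (2) follows from Theorem~\ref{zero}.
\end{proof}

We return to arbitrary $m$ and $n$. Any $x\in\g_1\cup\g_{-1}$ acts with square zero on a $G$-module $X$. Following Duflo and Serganova \cite{DS}, we consider its homology $H(X,x)$. By the K\"unneth formula, $H(-,x)$ is a symmetric monoidal functor to vector superspaces. If $x$ has rank $j$, then $H(V,x)$ has dimension $(m-j|n-j)$.

\begin{proposition}\label{free}
Suppose $p>m+n$. Let $X$ be a $G$-module which is tilting over $G_0$, such that $H(X,x)=0$ for all non-zero $x\in\g_1\cup\g_{-1}$. Then every element of $\End_G(X)$, and every element of $X^G$, is a transfer.
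\end{proposition}

\begin{proof}
A graded module over an exterior algebra is free if every non-zero element of degree one has zero homology on it \cite[Theorem~3.1]{AAH}. So, $X$ is free over $\Lambda(\g_1)$ and $X^*$ is free over $\Lambda(\g_{-1})$.

Each weight $(\alpha|\beta)$ of $\Lambda^i\g_1$ satisfies $0\le\alpha_j\le n$ and $-m\le\beta_j\le0$. Since $m+n-1<p$, the dominant ones lie in the lowest alcove. Hence $\Lambda^i\g_1$ is a direct sum of simple Weyl modules \cite[II.5.6]{Jan}, and has a good filtration.

Put $M=X/\g_1X$. By freeness, $\g_1^iX/\g_1^{i+1}X\cong\Lambda^i\g_1\otimes M$ as $G_0$-modules. So, the part $(\g_1X)_d$ of degree $d$ is filtered by the modules $\Lambda^i\g_1\otimes M_{d-i}$ with $i\ge1$. By induction on $d$, both $(\g_1X)_d$ and $M_d=X_d/(\g_1X)_d$ have good filtrations. Therefore, $U^+$-fixed weight vectors lift from $M$ to $X$. By freeness again, $E$ induces a $U^+$-isomorphism $M\to X^{\g_1}$. This proves Definition~\ref{liftable}(1) for every weight. The same argument for $X^*$, $\g_{-1}$ and $U^-$ proves Definition~\ref{liftable}(2).

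By Lemma~\ref{lead}(2) and induction on the leading weight, every element of $\End_G(X)$ is a transfer. In particular, $1_X=\Tr(\psi)$ for some $\psi$. By \eqref{nat}, $y=\Tr(\psi y)$ for $y\in X^G$.
\end{proof}

For $t\ge1$, put $s=\lceil t/(p-1)\rceil$ and fix a decomposition $t=k_1+\cdots+k_s$ with $1\le k_i\le p-1$. Using super symmetric and exterior powers, define
\begin{equation}\label{RC}
R_t=S^{k_1}V\otimes\cdots\otimes S^{k_s}V,\qquad C_t=\Lambda^{k_1}V\otimes\cdots\otimes\Lambda^{k_s}V .
\end{equation}
These are the images on $V^{\otimes t}$ of the trivial and the sign idempotent of $\Sy_{k_1}\times\cdots\times\Sy_{k_s}$.

\begin{lemma}\label{rowcol}
Suppose $m=n=2$ and $p\ge5$. If $t\ge2$, then $\Hom_G(C_t,R_t)=\Hom_G(R_t,C_t)=0$.
\end{lemma}

\begin{proof}
Transposition exchanges the two spaces, so we consider the first one. The image of a non-zero map contains a non-zero highest weight vector $w\in R_t$, say of weight $(\alpha|\beta)$. This is also a weight of $C_t$. Each exterior power has degrees at most $2$, so $|\alpha|\le2s$.

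Restrict $R_t$ to the subgroup $GL(2|1)$ whose natural module $V'$ is spanned by $v_1,v_2,v_3$. Up to parity, $R_t$ becomes a direct sum of modules
\[
S^{h_1}V'\otimes\cdots\otimes S^{h_s}V'=\varepsilon\,(V')^{\otimes h_1+\cdots+h_s},\qquad 0\le h_i<p,
\]
where $\varepsilon$ is the trivial idempotent of the Young subgroup. A non-zero component of $w$ is a highest weight vector of weight $(\alpha|\beta_1)$. If $\beta_1\ge1$, Proposition~\ref{hw} shows that $\nu=(\alpha,1^{\beta_1})$ is a partition and that $\varepsilon S^\nu\ne0$. The dimension of $\varepsilon S^\nu$ is the same as in characteristic zero. By Young's rule, $\nu$ has at most $s$ rows. In all cases, we obtain
\[
\beta_2\le\beta_1\le\max(0,s-2).
\]

If $s\ge2$, then $t=|\alpha|+|\beta|\le4(s-1)\le(p-1)(s-1)<t$, a contradiction. If $s=1$, then $w$ is a highest weight vector of $S^tV_0$, so $\alpha=(t,0)$. This is not a weight of $\Lambda^tV$ for $t\ge2$.
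\end{proof}

\begin{theorem}\label{main}
Suppose $p>m+n$.
\begin{enumerate}
\item For all $r$, we have $\cE_r=\cA_r+\rad\cE_r$.
\item If $\min(m,n)=1$ or $m=n=2$, then $\varphi_r$ is surjective for all $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) by induction on $\min(m,n)$. The case $mn=0$ is Theorem~\ref{classical}(1). Let $V'$ be spanned by the $v_i$ with $i\ne m,m+n$, and let $\cE'_r$ and $\cA'_r$ be the corresponding algebras for $GL(m-1|n-1)$. Since $(V')^{\otimes r}$ is a sum of weight spaces, restriction gives a homomorphism $\rho:\cE_r\to\cE'_r$ with $\rho(\cA_r)=\cA'_r$. Let $J=\rho^{-1}(\rad\cE'_r)$. This is an ideal, and $\cE_r=\cA_r+J$ by the induction hypothesis.

Let $\varepsilon\in J$ be an idempotent. Then $\rho(\varepsilon)=0$. Take a non-zero $x\in\g_1\cup\g_{-1}$. After conjugating $x$ by $G_0$, we may assume that $H(V,x)$ is represented by a subspace of $V'$. Then $H(V^{\otimes r},x)$ is represented by a subspace of $(V')^{\otimes r}$, which is killed by $\varepsilon$. So, $H(\varepsilon V^{\otimes r},x)=0$. By Proposition~\ref{free} and \eqref{nat}, $\varepsilon\in\cT_r$.

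The image of $J$ in $\cE_r/\rad\cE_r$ is generated by an idempotent, which lifts to an idempotent in $J$. Hence $J\subseteq\cT_r+\rad\cE_r$, and (1) follows from Theorem~\ref{TinA}.

If $n=1$, (2) follows from Theorems~\ref{m1}(1) and \ref{TinA}. Changing the parity of $V$ exchanges $m$ and $n$ and twists the action of $\Sy_r$ by the sign. So, (2) holds for $m=1$ as well.

Suppose $m=n=2$. Let $\mathcal B$ be the additive Karoubi envelope of the oriented Brauer category over $\Bbbk$ with parameter $0$; see \cite{BCNR}, and \cite{CW} for its use in decomposing tensor superspaces in characteristic zero. It is a Krull--Schmidt category, and it is the universal such symmetric monoidal category with a dualizable object $\mathsf V$ of dimension $0$. For $k=1,2$, let $\Phi_k$ be the symmetric monoidal functor which sends $\mathsf V$ to the natural module of $GL(k|k)$. Morphism spaces between mixed tensor powers are either zero or, by duality, endomorphism spaces of tensor powers. So, the case $m=n=1$ says that $\Phi_1$ is full.

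Call $\mathsf X\in\mathcal B$ \emph{complete} if the map $\Hom_{\mathcal B}(\mathbf 1,\mathsf X)\to\Phi_2(\mathsf X)^G$ is surjective. This property passes to direct sums and summands. For $\mathsf Y_r=\mathsf V^{\otimes r}\otimes(\mathsf V^{\otimes r})^*$, the map in question is $\varphi_r$. So, it suffices to show that each indecomposable summand $\mathsf X$ of $\mathsf Y_r$, $r\ge1$, is complete. Put $X=\Phi_2(\mathsf X)$.

First, assume $\Phi_1(\mathsf X)=0$. Let $x\in\g_1\cup\g_{-1}$ be non-zero. If $x$ has rank one, then $H(X,x)\cong\Phi_1(\mathsf X)=0$ as vector superspaces, by the universal property of $\mathcal B$. If $x$ has rank two, then $H(V,x)=0$, and again $H(X,x)=0$. By Proposition~\ref{free} and Theorem~\ref{TinA}, $X^G\subseteq\cT_r\subseteq\cA_r$. So, each element of $X^G$ comes from a morphism $\mathbf 1\to\mathsf Y_r$. Composing with the projection onto $\mathsf X$ shows that $\mathsf X$ is complete.

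Now, assume $\Phi_1(\mathsf X)\neq0$. This $GL(1|1)$-module is indecomposable, since $\Phi_1$ is full. The natural module of $GL(1|1)$ is projective, because $e_{12}e_{21}+e_{21}e_{12}$ acts invertibly on its block. So, $\Phi_1(\mathsf X)$ is projective, and its weights are multiples of $\gamma=(1|-1)$. Modules with such weights are just graded modules over the exterior algebra on $e_{12},e_{21}$. Hence $\Phi_1(\mathsf X)\cong P_k$ for some $k\in\mathbb Z$, where $P_k$ is free on one generator of weight $k\gamma$. The highest weight of $P_k$ is $(k+1)\gamma$, and $P_k^*\cong P_{-k}$.

Put $t=|k|+1$, and define $\mathsf R_t,\mathsf C_t\in\mathcal B$ by \eqref{RC} with $\mathsf V$ in place of $V$. The module $\Phi_1(\mathsf R_t)$ has highest weight $(t|0)$, and $\Phi_1(\mathsf C_t)$ has lowest weight $(0|t)$. So, the projective module $\Phi_1(\mathsf R_t\otimes\mathsf C_t^*)$ has highest weight $t\gamma$, and has $P_{|k|}$ as a summand. Let $\mathsf Z=\mathsf R_t\otimes\mathsf C_t^*$ if $k\ge0$, and $\mathsf Z=\mathsf C_t\otimes\mathsf R_t^*$ otherwise. Then $\Phi_1(\mathsf X)$ is a summand of $\Phi_1(\mathsf Z)$.

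Since $\Phi_1$ is full, there are morphisms $\mathsf X\to\mathsf Z\to\mathsf X$ whose composite is sent to the identity. This composite is not nilpotent, so it is invertible, and $\mathsf X$ is a summand of $\mathsf Z$. If $t\ge2$, then $\Phi_2(\mathsf Z)^G=0$ by Lemma~\ref{rowcol}. If $t=1$, then $\Phi_2(\mathsf Z)^G=\End_G(V)$ is spanned by the identity. In both cases $\mathsf Z$ is complete, and so is $\mathsf X$.
\end{proof}

For a $p$-regular partition $\nu$ of $r$, let $D^\nu$ be the simple head of $S^\nu$, and let $\varepsilon_\nu\in\Bbbk\Sy_r$ be a primitive idempotent with $\varepsilon_\nu D^\nu\ne0$.

\begin{corollary}\label{summands}
Let $m,n$ be arbitrary, with $p>m+n$. The non-zero modules among the $\varepsilon_\nu V^{\otimes r}$ are indecomposable and pairwise non-isomorphic, and they are all the indecomposable summands of $V^{\otimes r}$. Further,
\[
\operatorname{ch}\varepsilon_\nu V^{\otimes r}=\sum_\mu[S^\mu:D^\nu]\,hs_\mu ,
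\]
where $\mu$ runs over the $(m|n)$-hooks of size $r$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}(1), $\Bbbk\Sy_r$ maps onto $\cE_r/\rad\cE_r$. So, the non-zero idempotents $\varphi_r(\varepsilon_\nu)$ represent the conjugacy classes of primitive idempotents of $\cE_r$ without repetition. Reduce Theorem~\ref{zero} modulo $p$, one weight space at a time, and use $\dim\varepsilon_\nu S^\mu=[S^\mu:D^\nu]$. This gives the character formula.
\end{proof}

We end with the present state of the questions raised in \cite{CEKO}.

\begin{remark}
\begin{enumerate}
\item Suppose $2<p\le m+n$. By \cite[Theorem~B]{CEKO}, some $\varphi_r$ is not surjective. So, the bound in Theorem~\ref{main}(2) is sharp. For $n=1$, Theorem~\ref{m1} shows that the operators $z_a$ supply all missing endomorphisms, and that $\dim\cE_r$ is nevertheless independent of $p$.
\item Suppose $p>m+n$.
\begin{itemize}
\item[(a)] If $p=5$, then Theorem~\ref{main}(2) covers every pair with $m,n\ge1$. Hence, in characteristic $5$, all $\varphi_r$ are surjective if and only if $mn=0$ or $m+n\le4$.
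\item[(b)] If $\min(m,n)\ge2$ and $m+n\ge5$, then surjectivity remains open. By Theorem~\ref{TinA} and induction, it would suffice to show that the kernel of the restriction map $\rho$ in the proof of Theorem~\ref{main} always lies in $\cT_r$. In general, we have proved this only for the idempotents in that kernel.
\end{itemize}
\end{enumerate}
\end{remark}

\end{document}
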